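\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{THM}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\Alg}{\mathtt{Alg}}

\begin{document}
\title[]{Associative algebras degenerating to a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proven that a noncommutative deformation of a complete intersection has,
on the generic fiber, the periodic cyclic homology of a commutative
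deformation. As an application, if a finite dimensional complex algebra
degenerates to a commutative complete intersection, then each of its blocks has
only one simple module, and each block of dimension greater than one has
nonreduced center. In particular, no noncommutative semisimple algebra
degenerates to a complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

A deformation of a commutative $\C$-algebra $A$ is an associative unital
$\C[[h]]$-algebra $\cA$, flat and $h$-adically complete, with an isomorphism
$\cA/h\cA\cong A$. We put $K=\C((h))$ and call $\cA[h^{-1}]$ the generic fiber.

Let $A$ be finite dimensional and local, that is, a fat point. A commutative
deformation breaks it into smaller fat points. A noncommutative one can do two
new things: it can produce distinct simple modules joined by extensions, and
it can produce matrix blocks. Thus $\C[x,y]/(x,y)^2$ deforms to the algebra of
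upper triangular $2\times2$ matrices, and the Gorenstein algebra with Hilbert
function $(1,3,1)$ deforms to $\C\times\Mat_2(\C)$.

Our main result says that neither of these happens for a complete intersection,
for instance for the Milnor algebra of an isolated hypersurface singularity.

\begin{THM}\label{thm:main}
Let $A$ be a finite dimensional commutative $\C$-algebra whose local factors
are complete intersections. Let $\cA$ be any deformation of $A$ and let
$B=\cA\otimes_{\C[[h]]}\overline K$. Then
\begin{itemize}
\item[1.] Every block of $B$ has exactly one simple module. In other words,
$B\cong\prod_i\Mat_{n_i}(L_i)$ with local algebras $L_i$.
\item[2.] Every block of dimension greater than one contains a nonzero
nilpotent central element.
\end{itemize}
In particular, if $B$ is semisimple, it is commutative.
\end{THM}

The algebras $L_i$ can be noncommutative, as the relations $x^2=y^2=0$,
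$xy=(1+h)yx$ show. The analogous statement in characteristic $p$ is false:
the relations $x^p=y^p=0$, $xy-yx=h$ give a matrix algebra. Among local
algebras of embedding dimension two, and among Gorenstein ones of embedding
dimension three, the conclusion of the theorem characterizes complete
intersections, see Proposition~\ref{prp:converse}.

The theorem has consequences that mention no formal deformations, see
\ref{ss:consequences}. For example, a family of finite dimensional algebras
over an irreducible variety, with one semisimple fiber and one fiber a
commutative complete intersection, consists of commutative algebras.

\subsection{}
Hinich and Lemberg \cite{HL} proved a formality theorem for smooth dg algebras
and used it to describe noncommutative unfoldings of a hypersurface
singularity $f$. These are given by pairs $(p,S)$, where $f-p$ is an ordinary
unfolding and $S$ is a Poisson bivector. Pridham \cite{P} proved formality and
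existence of quantizations whenever the cotangent complex is perfect, and so
for all local complete intersections. These results parametrize noncommutative
deformations. We ask what the deformed algebras look like.

Discarding $S$ turns a noncommutative unfolding into a commutative one. The
same can be done for any complete intersection, and we call the result the
\emph{shadow} of the deformation. In the first part of the paper (Sections 2
and 3) we show that the shadow retains the topology of the generic fiber.

\begin{THM}\label{thm:shadow}
Let $A=\C[x_1,\ldots,x_n]/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a
regular sequence, and let $\cA$ be a deformation of $A$. There exists a
commutative deformation $\cC$ of $A$, with a Poisson bracket, such that
\begin{itemize}
\item[1.] $\HP(\cA[h^{-1}])\cong\HP(\cC[h^{-1}])$.
\item[2.] There is an injective algebra homomorphism from the Poisson center
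of $\cC$ to the center of $\cA$.
\end{itemize}
\end{THM}

Here $\HP$ is periodic cyclic homology over $K$, see \ref{ss:HP}. Claim 2 is
a form of Kontsevich's theorem on the center \cite{K}. Claim 1 should not be
confused with the rigidity theorems of Goodwillie \cite{Go} and Getzler
\cite{Ge}. Those hold for all algebras, but they say nothing about the generic
fiber, whose periodic cyclic homology can differ from that of $A$.

Claim 1 rests on Tsygan's formality for cyclic chains \cite{T}, proven by
Shoikhet \cite{S} and Willwacher \cite{W1}. The Poisson part $\pi$ of the
deformation is then removed by conjugation with $\exp(\iota_\pi/u)$. This
device is well known for Poisson manifolds, see for instance \cite{DSV}. For a
singular algebra the exponential is a priori an infinite series, and such a
series makes no sense once $h$ is inverted. The point is that on a complete
intersection $\iota_\pi$ is nilpotent, whereas contraction with the commutative
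part of the deformation is not.

In the second part (Section 4) we deduce Theorem~\ref{thm:main}.

\subsection{}
One question is left open: we do not know whether the numbers $n_i$ in
Theorem~\ref{thm:main} are always equal to $1$. The theorem gives this for the
blocks with $L_i=\overline K$.

\section{Preliminaries}

Complexes are graded cohomologically. For a graded space $M$, the space
$M[[h]]$ is formed degreewise. We often use the following consequence of
successive approximation. A map of complexes of $h$-adically complete, torsion
free $\C[[h]]$-modules is a quasiisomorphism if it is so modulo $h$.

\subsection{Koszul model}\label{ss:koszul}

Let $A$ be as in Theorem~\ref{thm:shadow} and let
$$P=\C[x_1,\ldots,x_n,e_1,\ldots,e_c],\qquad |x_i|=0,\quad |e_j|=-1,$$
be its Koszul resolution, with differential
$Q=\sum f_j\,\partial/\partial e_j$. We write $P^\sharp$ for the underlying
graded algebra. Polyvector fields and differential forms on $P$ are the free
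graded commutative $P$-algebras
\begin{align*}
T&=P[\theta_1,\ldots,\theta_n,\chi_1,\ldots,\chi_c],
 & |\theta_i|&=1, & |\chi_j|&=2,\\
\Omega&=P[dx_1,\ldots,dx_n,de_1,\ldots,de_c],
 & |dx_i|&=-1, & |de_j|&=-2.
\end{align*}
Here $\theta_i$ and $\chi_j$ stand for $\partial/\partial x_i$ and
$\partial/\partial e_j$, so that $Q=\sum f_j\chi_j\in T^2$. The \emph{weight}
of a monomial in $T$ is its number of factors $\theta_i,\chi_j$. The component
of weight $w$ is denoted $T_w$. The Schouten bracket lowers both degree and
weight by one. Since the $e_j$ are odd, only finitely many weights occur in
each degree.

A polyvector field $\alpha$ acts on $\Omega$ by the contraction $\iota_\alpha$
and by the Lie derivative $L_\alpha=[d,\iota_\alpha]$. Contractions commute
with each other in the graded sense. For $\alpha,\beta\in T^2$ one has
\begin{equation}\label{eq:cartan}
[L_\alpha,\iota_\beta]=\pm\iota_{[\alpha,\beta]},
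\end{equation}
with a sign independent of $\alpha$ and $\beta$.

We denote by $C^\bullet(P)$ the Hochschild cochain complex and by
$C_\bullet(P)$ the normalized Hochschild chain complex. These, as well as $T$
and $\Omega$, have an \emph{internal} grading induced by that of $P$. The
degree of a cochain is the sum of its arity and its internal degree. A map
$P^{\otimes m}\to P$ has internal degree at least $-c$. A chain or a form of
degree $t$ has internal degree between $t$ and $0$. Thus, in all four
complexes, only finitely many internal degrees occur in each degree.

\subsection{Periodic cyclic homology}\label{ss:HP}

Let $(M,b,\mathsf B)$ be a mixed complex concentrated in degrees $\leq0$. Its
periodic cyclic homology is the cohomology of $(M((u)),b+u\mathsf B)$, where
$|u|=2$. It is preserved by quasiisomorphisms of mixed complexes.

For a deformation $\cA$ of $A$, let $C_\bullet(\cA)$ be the $h$-adic completion
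of its normalized Hochschild complex over $\C[[h]]$. We define
$\HP(\cA[h^{-1}])$ as the periodic cyclic homology of the mixed complex
$C_\bullet(\cA)[h^{-1}]$. Note that $h$ is inverted \emph{before} Laurent
series in $u$ are taken. If $A$ is finite dimensional, this is the usual
periodic cyclic homology of the $K$-algebra $\cA[h^{-1}]$.

\subsection{Formality}\label{ss:formality}

We use the explicit formality morphisms, as we need them both for cochains and
for chains.

\begin{thm}[\cite{K,MT,CV,S,W1}]\label{thm:formality}
\
\begin{itemize}
\item[1.] There is an $L_\infty$-morphism $U=(U_k)_{k\geq1}$ from $T[1]$ to
$C^\bullet(P^\sharp)[1]$, with values in normalized polydifferential operators,
such that $U_1$ is the Hochschild--Kostant--Rosenberg (HKR) quasiisomorphism.
On arguments of weights $w_1,\ldots,w_k$ the value of $U_k$ has arity
\begin{equation}\label{eq:arity}
w_1+\ldots+w_k-2k+2.
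\end{equation}
\item[2.] The tangent map of $U$ at a Maurer--Cartan element carries the
product of polyvector fields to the cup product, up to a homotopy which is
also given by a sum over graphs.
\item[3.] There is a morphism $S=(S_k)_{k\geq0}$ of $L_\infty$-modules over
$T[1]$ from $C_\bullet(P^\sharp)$ to $\Omega$, such that $S_0$ is the HKR
quasiisomorphism. It intertwines the Connes operator $\mathsf B$ with the de
Rham differential $d$.
\end{itemize}
All these operations preserve internal degree.
\end{thm}

These statements are identities between weights of graphs. They therefore hold,
with Koszul signs, on a finite dimensional graded affine space. See \cite{CF}
for the graded case of claim 1, and \cite{CR,W2} for claims 2 and 3 with general
Maurer--Cartan elements and at the level of graphs.

\subsubsection{}\label{sss:twist}
Let $R$ be $\C$ or $\C[s]$. Call $\gamma\in(T^2\otimes R)[[h]]$
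\emph{admissible} if $[\gamma,\gamma]=0$ and $\gamma\equiv Q\bmod h$. Put
\begin{gather*}
m_\gamma=m+\sum_{k\geq1}\frac1{k!}U_k(\gamma,\ldots,\gamma),\\
U^\gamma=\sum_{k\geq0}\frac1{k!}U_{k+1}(\gamma,\ldots,\gamma,-),\qquad
S^\gamma=\sum_{k\geq0}\frac1{k!}S_k(\gamma,\ldots,\gamma;-),
\end{gather*}
where $m$ is the product of $P$.

Although $\gamma$ is not divisible by $h$, these series converge
$h$-adically. Indeed, fix the degree of the input and a power of $h$. The number
of arguments other than $Q$ is then bounded. Each argument $Q$ raises the
internal degree by one, and by \ref{ss:koszul} only finitely many internal
degrees are available for the output. The same applies to the homotopy in
Theorem~\ref{thm:formality}.

As $P^2=0$, the cochain $m_\gamma$ has no component of arity zero. So it is a
strictly unital $A_\infty$-structure on $(P\otimes R)[[h]]$. We denote this
$A_\infty$-algebra by $P_\gamma$.

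If $\gamma$ has weight one, then \eqref{eq:arity} and $P^2=0$ show that
$U_k(\gamma,\ldots,\gamma)=0$ for $k\geq2$. In this case $P_\gamma$ is the
commutative dg algebra with differential $\gamma$. In particular,
$P_\gamma/hP_\gamma=P\otimes R$ for every admissible $\gamma$.

It follows that a linear section $A\to P^0$ induces a quasiisomorphism of
complexes $(A\otimes R)[[h]]\to P_\gamma$. Hence $P_\gamma$ has cohomology only
in degree zero, and
$$\cA_\gamma=H^0(P_\gamma)$$
is an associative algebra, isomorphic to $(A\otimes R)[[h]]$ as an
$R[[h]]$-module. Since $P_\gamma$ lives in degrees $\leq0$ and its higher
operations have negative degree, the projection $P_\gamma\to\cA_\gamma$ is a
strict morphism of unital $A_\infty$-algebras.

\begin{prp}\label{prp:lift}
Any deformation of $A$ is isomorphic to $\cA_\gamma$ for some admissible
$\gamma\in T^2[[h]]$.
\end{prp}

\begin{proof}
This follows the argument of \cite{HL}. Let $X$ be the dg Lie algebra of pairs
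of cochains on $P$ and on $A$ compatible with the projection $P\to A$. By
\cite[4.2]{HL}, its projections to $C^\bullet(P)[1]$ and to $C^\bullet(A)[1]$
are quasiisomorphisms. So the Maurer--Cartan element defining a deformation
$\cA$ lifts to $hX[[h]]$, up to gauge equivalence. This yields an
$A_\infty$-deformation of $P$ with a strict morphism to $\cA$. The morphism is a
quasiisomorphism, as it is so modulo $h$.

Twisting $U$ by $Q$ gives an $L_\infty$-morphism
$(T[1],[Q,-])\to C^\bullet(P)[1]$ with linear term $U^Q$. Filter both complexes
by internal degree. The filtration is finite in each degree, and the associated
graded of $U^Q$ is the HKR map of $P^\sharp$. Thus the twisted morphism is a
quasiisomorphism, and our $A_\infty$-deformation is gauge equivalent to some
$P_\gamma$. Since $P^1=0$, gauge equivalences have no component of arity zero.
They are therefore $A_\infty$-isomorphisms, and they preserve the algebra $H^0$.
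\end{proof}

\section{The shadow of a deformation}

In this section we prove Theorem~\ref{thm:shadow}. We fix an admissible
$\gamma\in T^2[[h]]$ with $\cA=\cA_\gamma$.

\subsection{}
Let $\gamma_w$ be the component of $\gamma$ of weight $w$. There is no component
of weight zero, as $P^2=0$. We write
$$\gamma=\gamma_1+\pi,\qquad\pi=\gamma_2+\gamma_3+\ldots.$$
For degree reasons $\gamma_1=\sum F_j\chi_j$ with
$F_j\in\C[x_1,\ldots,x_n][[h]]$ and $F_j\equiv f_j\bmod h$. Thus $\gamma_1$ is
admissible, and the equation $[\gamma,\gamma]=0$ becomes
\begin{equation}\label{eq:MC}
[\gamma_1,\pi]+\tfrac12[\pi,\pi]=0.
\end{equation}

\begin{dfn}
The shadow of $\cA_\gamma$ is the commutative deformation
$$\cC=\cA_{\gamma_1}=\C[x_1,\ldots,x_n][[h]]/(F_1,\ldots,F_c).$$
\end{dfn}

The component of weight two of \eqref{eq:MC} says that the bivector $\gamma_2$
induces a skew biderivation $\{\ ,\ \}$ of $\cC$. The component of weight three
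gives the Jacobi identity. We denote by $Z\subset\cC$ the Poisson center.

\subsection{Comparison of periodic cyclic homology}

\begin{lem}\label{lem:nilp}
One has $\iota_\pi^{\,n+c+1}=0$.
\end{lem}

\begin{proof}
A monomial of degree $2$ in the even variables $x_i,\chi_j$ has weight one.
Therefore every monomial of $\pi$ contains one of the $n+c$ odd variables
$\theta_i,e_j$. The corresponding $n+c$ contractions have square zero, and all
contractions commute up to sign. A product of $n+c+1$ monomials repeats one of
the odd variables, so it acts by zero.
\end{proof}

\begin{prp}\label{prp:HP}
One has $\HP(\cA[h^{-1}])\cong\HP(\cC[h^{-1}])$.
\end{prp}

\begin{proof}
Let $C_\bullet(P_\gamma)$ be $C_\bullet(P)[[h]]$ with the Hochschild
differential of $m_\gamma$ and the Connes operator. By
Theorem~\ref{thm:formality} and \ref{sss:twist} there are maps of mixed
complexes
$$C_\bullet(\cA)\longleftarrow C_\bullet(P_\gamma)
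\stackrel{S^\gamma}{\longrightarrow}(\Omega[[h]],L_\gamma,d).$$
Modulo $h$, the left one is induced by the quasiisomorphism $P\to A$. The right
one becomes $S^Q$, whose associated graded for the filtration by internal degree
is the HKR map. So both maps are quasiisomorphisms, and they remain so after $h$
is inverted.

Put $\Omega_K=\Omega[[h]][h^{-1}]$. We see that $\HP(\cA[h^{-1}])$ is the
cohomology of $\Omega_K((u))$ with the differential $L_\gamma+ud$. The same
argument, applied to $\gamma_1$, shows that $\HP(\cC[h^{-1}])$ is the cohomology
of this space with the differential $D=L_{\gamma_1}+ud$.

Let $\rho=u^{-1}\iota_\pi$. By Lemma~\ref{lem:nilp}, $\exp(\rho)$ is a
polynomial in $u^{-1}$, and so it is an automorphism of $\Omega_K((u))$.
By \eqref{eq:cartan},
$$[D,\rho]=L_\pi\pm u^{-1}\iota_{[\gamma_1,\pi]},\qquad
[[D,\rho],\rho]=\pm u^{-1}\iota_{[\pi,\pi]},$$
with equal signs, and all further commutators with $\rho$ vanish. Now
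\eqref{eq:MC} gives
$$\exp(-\rho)\,D\,\exp(\rho)=D+L_\pi=L_\gamma+ud.$$
Thus the two complexes are isomorphic.
\end{proof}

\subsection{Central elements}

\begin{lem}\label{lem:weights}
For the differential $[\gamma_1,-]$ one has $H^j(T_w[[h]])=0$ if $j<w$.
Moreover, $H^0(T_0[[h]])=\cC$, and a class in $H^1(T_1[[h]])$ vanishes if it
induces the zero derivation of $\cC$. The same holds for $T_w$ with the
differential $[Q,-]$, and with $A$ in place of $\cC$.
\end{lem}

\begin{proof}
The complex $T_w[[h]]$ is a finitely generated semifree module over
$P_{\gamma_1}$. Its generators are the monomials of weight $w$ in
$\theta_i,\chi_j$, and they have degree at least $w$. So it is quasiisomorphic
to $\cC\otimes_{P_{\gamma_1}}T_w[[h]]$, which lives in degrees $\geq w$. For
$w=1$ this is the complex $\bigoplus\cC\theta_i\to\bigoplus\cC\chi_j$, and a
cocycle $\sum a_i\theta_i$ induces the derivation $x_i\mapsto a_i$. The proof
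for $Q$ is the same.
\end{proof}

\begin{lem}\label{lem:H0}
The projection to weight zero induces an algebra isomorphism
$H^0(T[[h]],[\gamma,-])\cong Z$.
\end{lem}

\begin{proof}
The elements of weight $\geq w$ form a dg ideal $T_{\geq w}$ in
$(T[[h]],[\gamma,-])$. This filtration is finite in each degree, and the
differential on its quotients is $[\gamma_1,-]$. By Lemma~\ref{lem:weights},
$H^0(T_{\geq1})=0$ and $H^1(T_{\geq2})=0$. The second equality shows that
$H^1(T_{\geq1})$ embeds into $H^1(T_1[[h]])$. We get an exact sequence
$$0\to H^0(T[[h]],[\gamma,-])\to\cC\to H^1(T_1[[h]]).$$
The last map sends $z$ to the class of $[\gamma_2,z]$, which induces the
derivation $\pm\{z,-\}$. So its kernel is $Z$.
\end{proof}

\subsubsection{}
We now connect $\cA$ with its shadow. The element
$$\gamma(s)=\sum_w s^{w-1}\gamma_w\in T^2[s][[h]]$$
is admissible. Put $\cA_s=\cA_{\gamma(s)}$. This algebra is isomorphic to
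$A[s][[h]]$ as a $\C[s][[h]]$-module. It specializes to $\cA$ at $s=1$ and to
$\cC$ at $s=0$.

\begin{prp}\label{prp:center}
There is a homomorphism of $\C[[h]]$-algebras $\Phi_s$ from $Z$ to the center of
$\cA_s$. Its specialization $\Phi_0$ is the inclusion $Z\subset\cC$, and its
specialization $\Phi_1:Z\to\cA$ is injective.
\end{prp}

\begin{proof}
Multiplication by $s^w$ in weight $w$ is a homomorphism of dg algebras
$$(T[[h]],[\gamma,-])\to(T[s][[h]],[\gamma(s),-]).$$
Compose it with $U^{\gamma(s)}$ and take the component of arity zero. We get a
map of complexes to $P_{\gamma(s)}$. By Lemma~\ref{lem:H0} it induces a map
$\Phi_s:Z\to\cA_s$.

The component of arity zero of a cup product is the binary product of the
components of arity zero. So $\Phi_s$ is multiplicative by
Theorem~\ref{thm:formality}. If $\phi$ is a Hochschild cocycle of degree zero,
the cocycle equation in arity one says that its component of arity zero is
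central in cohomology. So the image of $\Phi_s$ is central.

At $s=0$ only the component $z_0$ of weight zero of a cocycle survives. By
\eqref{eq:arity}, $U_{k+1}(\gamma_1,\ldots,\gamma_1,z_0)$ has arity $-k$, so it
vanishes for $k>0$. Thus $\Phi_0$ is the inclusion.

Modulo $h$ the differential becomes $[Q,-]$ and preserves weight. The components
of positive weight of a cocycle of degree zero are then coboundaries, by
Lemma~\ref{lem:weights}. The same count of arities now gives
$$\Phi_s(z)\equiv z\pmod h.$$
In particular, the idempotent $\Phi_s(1)$ equals $1$. Finally, a nonzero element
of $Z$ has the form $h^az$ with $z\in Z$ and $z\notin h\cC$. Then
$\Phi_1(z)\neq0$, and $\cA$ has no $h$-torsion. So $\Phi_1$ is injective.
\end{proof}

Propositions \ref{prp:lift}, \ref{prp:HP} and \ref{prp:center} prove
Theorem~\ref{thm:shadow}.

\section{Application: deformations of fat points}

\subsection{}
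We need a nilpotent element in the Poisson center. The derivation $\delta$ in
the next proof is the modular derivation of a Frobenius Poisson algebra,
compare \cite{ZVZ}.

\begin{lem}\label{lem:socle}
Let $(C,\fm)$ be a finite dimensional commutative local Gorenstein $K$-algebra
with residue field $K$. The socle of $C$ is central for any $K$-bilinear Poisson
bracket on $C$.
\end{lem}

\begin{proof}
Any $K$-linear derivation $\partial$ of $C$ takes values in $\fm$. Indeed, let
$a\in\fm$ satisfy $a^k=0\neq a^{k-1}$. Then $ka^{k-1}\partial a=0$, so
$\partial a$ is not a unit. It follows that derivations preserve the socle
$K\sigma$, which is the annihilator of $\fm$.

Choose a linear form $\ell$ with $\ell(\sigma)=1$. The pairing $\ell(ab)$ is
nondegenerate, so we can define $\delta:C\to C$ by
$$\ell(\delta(a)b)=\ell(\{a,b\}).$$
The identity $\{aa',b\}=\{a,a'b\}+\{a',ab\}$ shows that $\delta$ is a
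derivation. Hence $\delta(a)\in\fm$, and
$\ell(\{a,\sigma\})=\ell(\delta(a)\sigma)=0$. As $\{a,\sigma\}$ is a multiple of
$\sigma$, it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{}
We first reduce to the setting of Theorem~\ref{thm:shadow}. An idempotent of $A$
lifts to an idempotent $\epsilon$ of $\cA$. It is central, since
$\epsilon\cA(1-\epsilon)$ and $(1-\epsilon)\cA\epsilon$ vanish by Nakayama's
lemma. So we can assume that
$$A=\C[[x_1,\ldots,x_n]]/I,\qquad I=(g_1,\ldots,g_n).$$
Let $\mathfrak n=(x_1,\ldots,x_n)$ and choose $N$ with
$\mathfrak n^N\subset\mathfrak nI$. Let $f_i$ be the sum of $x_i^N$ and the
terms of $g_i$ of degree less than $N$. The $f_i$ generate $I$. Their leading
forms are $x_i^N$, so they form a regular sequence of polynomials, and
$$\C[x_1,\ldots,x_n]/(f_1,\ldots,f_n)=A\times A'$$
is finite dimensional. The theorem is a statement about each block, so we may
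replace $A$ and $\cA$ with $A\times A'$ and $\cA\times A'[[h]]$.

\subsubsection{}
Choose $\gamma$ with $\cA\cong\cA_\gamma$ and let $\cC$ be the shadow. The field
$\overline K$ is the union of the fields $\C((h^{1/a}))$. Replacing $h$ with a
root, we can assume that $B_K=\cA[h^{-1}]$ is split over $K$ and that
$$C=\cC[h^{-1}]=C_1\times\ldots\times C_r,$$
with $C_i$ local of residue field $K$. A Frobenius form on $A$ lifts to one on
$\cC$, so the $C_i$ are Gorenstein.

Periodic cyclic homology in characteristic zero is Morita invariant and does not
change when a nilpotent ideal is factored out \cite{Go}. So, for a split finite
dimensional algebra, $\dim\HP_0$ is the number of simple modules. By
Proposition~\ref{prp:HP},
\begin{equation}\label{eq:count}
B_K\text{ has exactly $r$ simple modules.}
\end{equation}

\subsubsection{}
Let $\epsilon_i\in C$ be the unit of $C_i$. Derivations of $C$ kill idempotents,
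so $\epsilon_i$ belongs to the Poisson center $Z[h^{-1}]$ of $C$. By
Proposition~\ref{prp:center}, the elements $\Phi_s(\epsilon_i)$ are orthogonal
central idempotents of $\cA_s[h^{-1}]$ with sum $1$.

This algebra is free of finite rank over the domain $\C[s][[h]][h^{-1}]$. The
trace of multiplication by $\Phi_s(\epsilon_i)$ is therefore an integer. At $s=0$
this integer equals $\dim C_i$. Putting $s=1$ we get a decomposition
$$B_K=B_1\times\ldots\times B_r,\qquad\dim B_i=\dim C_i.$$
Each $B_i$ is nonzero, so by \eqref{eq:count} it has exactly one simple module.
This module is absolutely simple, so the algebras $B_i\otimes\overline K$ are the
blocks of $B$. This proves the first claim.

Suppose that $\dim B_i>1$. Then $\dim C_i>1$, and a generator $\sigma$ of the
socle of $C_i$ has square zero. By Lemma~\ref{lem:socle}, $\sigma\in Z[h^{-1}]$.
By Proposition~\ref{prp:center}, $\Phi_1(\sigma)$ is a nonzero central element of
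$B_i$ with square zero. This proves the second claim. \qed

\subsection{Degenerations}\label{ss:consequences}

Let $\Alg_N$ be the variety of unital associative algebra structures on $\C^N$,
see \cite{Ga}. An algebra $B$ \emph{degenerates} to $A$ if $A$ belongs to the
closure of the $GL_N$-orbit of $B$. In this subsection a complete intersection
means an algebra $A$ as in Theorem~\ref{thm:main}.

\begin{crl}\label{crl:orbit}
Let a finite dimensional $\C$-algebra $B$ degenerate to a complete intersection.
Then each block of $B$ has one simple module, and each simple block of $B$ is
isomorphic to $\C$.
\end{crl}

\begin{proof}
Choose an irreducible curve through $A$ whose general point lies in the orbit of
$B$. Normalize it and complete it at a point over $A$. This gives a deformation
$\cA$ with $\cA\otimes\overline K\cong B\otimes\overline K$, to which
Theorem~\ref{thm:main} applies.
\end{proof}

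This excludes group algebras of all nonabelian finite groups, and all algebras
given by a connected quiver with at least two vertices and admissible relations.

\begin{crl}
Let $\cB$ be a vector bundle of unital associative algebras on an irreducible
complex variety. If one fiber of $\cB$ is semisimple and one fiber is a complete
intersection, then all fibers are commutative.
\end{crl}

\begin{proof}
Both semisimplicity and noncommutativity are open conditions. So, if some fiber is
noncommutative, the noncommutative semisimple fibers form a dense open set. A
formal branch of a curve which meets this set and passes through the complete
intersection contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{A converse in small embedding dimension}

Let $\mathsf T_2$ denote the algebra of upper triangular $2\times2$ matrices.

\begin{prp}\label{prp:converse}
Let $A$ be a finite dimensional commutative local algebra which is not a complete
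intersection.
\begin{itemize}
\item[1.] If $A$ is a quotient of $\C[[x,y]]$, it has a deformation whose
geometric generic fiber has a block $\mathsf T_2$.
\item[2.] If $A$ is a Gorenstein quotient of $\C[[x,y,z]]$, it has a deformation
whose geometric generic fiber has a block $\Mat_2$.
\end{itemize}
\end{prp}

\begin{proof}
In the first case let $G=\mathsf T_2$, with the filtration $\C\subset G$. Its
associated graded algebra is $E=\C[x,y]/(x,y)^2$. In the second case let
$G=\C\times\Mat_2(\C)$, with the filtration
$\C\subset\C\oplus\mathfrak{sl}_2\subset G$. Its associated graded algebra $E$ is
commutative, with Hilbert function $(1,3,1)$ and with multiplication given by the
trace form of $\mathfrak{sl}_2$. Over an algebraically closed field this is the
only graded Gorenstein algebra with this Hilbert function. In both cases $G$
degenerates to $E$.

By the Hilbert--Burch theorem, in the first case the ideal of $A$ is generated by
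the maximal minors of an $(a+1)\times a$ matrix $M$, where $a\geq2$. By \cite{BE},
in the second case it is generated by the submaximal Pfaffians of a skew matrix $M$
of odd size at least $5$. In both cases the entries of $M$ lie in the maximal
ideal. The algebra $E$ is presented in the same way by a matrix $M_E$ of linear
forms, of size $3\times2$ or $5\times5$.

Let $M'$ be the block sum of $M_E$ and an invertible constant matrix, skew in the
second case, of such size that $M'$ and $M$ have the same size. The matrix $M+hM'$
defines a commutative deformation of $A$. It is flat because the free resolution of
$A$ lifts.

Consider the local factor of its generic fiber at the origin. Eliminating the
invertible block leaves a matrix with no constant term and with linear part
$M_1+hM_E$, where $M_1$ is defined over $\C$. This is a generic member of a pencil
containing $M_E$. So its minors, or Pfaffians, define an algebra isomorphic to $E$
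over $\overline K$. In particular they generate all cubics. By Nakayama's lemma the
terms of higher order do not change the ideal. Thus the geometric generic fiber has
a factor $E\otimes\overline K$.

It follows that $A$ lies in the closure of the constructible subset of
$\Alg_{\dim A}$ formed by the algebras with a direct factor $G$. A formal branch at
$A$ of a curve whose general point lies in this subset is the required deformation.
\end{proof}

\end{document}
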